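# The Range of Chaos of the Elliptical Stadium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two half-ellipses with half axes $a$ and $1$, attached to opposite sides of a $2h\times 2$ rectangle, bound an elliptical stadium. Markarian, Oliffson Kamphorst and Pinto de Carvalho proved that its billiard is chaotic if $1<a<\sqrt{4-2\sqrt2}$ and $h>2a^2\sqrt{a^2-1}$.

We find how far in $a$ this theorem can go. For every $a>\sqrt2$ the billiard has elliptic islands for all $h>0$, with at most finitely many exceptions in each bounded interval. Up to these exceptions, this proves a conjecture of Bunimovich. For every $0<a<\sqrt2$ the billiard is Bernoulli when $h$ exceeds an explicit bound, which is smaller than the earlier one and is optimal for $a\le 1$.

## 1 Introduction

The billiard in an ellipse is integrable, while the billiard in the circular stadium is ergodic [1]. The elliptical stadium connects the two. It has two flat sides of length $2h$, at distance $2$ from each other, and two half-elliptical caps whose half axis parallel to the flat sides is $a$.

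Donnay [9] obtained positive Lyapunov exponents for $1<a<\sqrt2$ and large $h$, and asked for explicit lengths. Markarian, Oliffson Kamphorst and Pinto de Carvalho [14] proved positive exponents, ergodicity and the K-property for
$$1<a<\sqrt{4-2\sqrt2}\approx1.082,\qquad h>2a^2\sqrt{a^2-1}.$$
Del Magno and Markarian proved the Bernoulli property in this region [6], and later for Donnay's tables with sufficiently distant arcs [8]. For $a<1$, positive exponents for $h>1/a-a$ are due to Wojtkowski [20]; see also [13].

In the other direction, Bunimovich conjectured that for $a>\sqrt2$ and $h\neq0$ there is a stable periodic orbit with an island of positive measure ([2], as quoted in [16]). The pantographic orbits of [4, 16] give islands for some arbitrarily large $h$, and [3] treats more general arcs. But once $a$ moves away from $\sqrt2$, the intervals of $h$ where pantographic orbits are elliptic are separated by gaps. In these gaps the evidence of [16] is numerical.

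Our principal result closes the gaps. **For each $a>\sqrt2$ there are elliptic islands for every $h>0$ outside a set that is finite in each bounded interval** (Theorem 2). We use two families of periodic orbits that branch from the resonant hyperbolic caustics of the ellipse.

We also extend the theorem of [14] to all $0<a<\sqrt2$. Define $h_*=h_*(a)\ge0$ by
$$h_*=\frac1a-a\quad(0<a\le1),\qquad \frac{h_*^2}{\sqrt{1+h_*^2}}=\frac{2(a^2-1)}{2-a^2}\quad(1<a<\sqrt2).$$
**The billiard is Bernoulli for $h>h_*(a)$, and if $a<1$ it is not ergodic for any $0<h<h_*(a)$** (Theorem 1). This part uses Wojtkowski's cones, the caustic pencils of [9, 14], and the local ergodic theorem of [7], which extends that of [12].

## 2 Billiards

### 2.1 The Elliptical Billiard

Take the ellipse $X^2/a^2+Y^2=1$ and put $c=\sqrt{|a^2-1|}$. The *cap* is its closed arc $X\ge0$.

Let a ray with direction $\mathbf u=(\cos\theta,\sin\theta)$ arrive at $P=(a\sin\psi,\cos\psi)$. If $\cos\theta>0$, we denote its line $Y=y+tX$ by $(y,t)$. The billiard has a first integral $\lambda$, given by
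$$\sqrt\lambda=\sin\psi\cos\theta+a\cos\psi\sin\theta,\qquad \lambda=a^2\sin^2\theta+(1-y^2)\cos^2\theta. \tag{1}$$
The caustic is $X^2/(a^2-\lambda)+Y^2/(1-\lambda)=1$.

Let $\ell$ be the length of the chord. Let $r=R\sin\vartheta$, where $R$ is the radius of curvature at $P$ and $\vartheta$ is the angle between the ray and the tangent. Then
$$\ell=\frac{2a\sqrt\lambda}{a^2\sin^2\theta+\cos^2\theta},\qquad r=\frac{\sqrt\lambda}{a}\,(a^2\cos^2\psi+\sin^2\psi). \tag{2}$$
Let $d_c$ be the distance from $P$ back to the tangency with the caustic. Projecting the center of curvature and the tangency point on the ray gives
$$r=\langle P,\mathbf u\rangle+(1-a^2)\Big(\frac{\sin^3\psi\cos\theta}{a}-\cos^3\psi\sin\theta\Big),\qquad d_c=\langle P,\mathbf u\rangle+(a^2-1)\frac{\sin\theta}{y}. \tag{3}$$

For $a>1$, trajectories with hyperbolic caustic have a classical description by Jacobi functions [5, 19]. Take a modulus $k\in(0,1)$, with $k'=\sqrt{1-k^2}$ and quarter period $K$. Put $b=ck'$ and $\lambda=1+b^2$, and define $\gamma\in(0,K)$ by
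$$\operatorname{sn}\gamma=\frac1{\sqrt\lambda},\qquad \operatorname{cn}\gamma=\frac b{\sqrt\lambda},\qquad \operatorname{dn}\gamma=\frac{ak'}{\sqrt\lambda}.$$
Since $\operatorname{sn}(K-\gamma)=c/a$, the difference $K-\gamma$ stays bounded as $k\to1$. Consider the points
$$P_j=\big(ak\operatorname{sn}v_j,\ (-1)^{j+1}\operatorname{dn}v_j\big),\qquad v_j=(2j-1)\gamma-v. \tag{4}$$
By the addition formulas, the line $P_0P_1$ is
$$y=b\operatorname{sc}v,\qquad t=\frac{k'}{k\operatorname{cn}v},\qquad\text{so that}\quad b^2+y^2=c^2k^2t^2. \tag{5}$$
By (1) it is tangent to the caustic $\lambda$. So is every $P_jP_{j+1}$, and hence (4) is a trajectory. The pairs $(k,v)$ with $|v|<K$ are coordinates on the set of lines $|y|<ct$.

The product expansion [19]
$$\sqrt{k'}\operatorname{sc}\frac{2Kz}{\pi}=\tan z\prod_{j\ge1}\frac{1-2q^{2j}\cos2z+q^{4j}}{1+2q^{2j}\cos2z+q^{4j}},$$
where $q$ is the nome, gives
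$$\operatorname{cs}(K/n)\ge\sqrt{k'}\,\cot(\pi/2n)\qquad(n\ge2). \tag{6}$$

A *passage* is a maximal string of consecutive reflections on the cap. We exclude the orbit along the $Y$-axis.

**Lemma 1.** *Let $(y,t)$ be the entering line of a passage.*

*(a) If $1<a<\sqrt2$ and there are at least three reflections, the caustic is an ellipse and $|y|>c|t|$.*

*(b) If $a\le1$ and there are at least two reflections, the caustic is an ellipse and $at/y\ge-1$.*

*Proof.* (a) For a hyperbolic caustic, (6) gives $\operatorname{cs}\gamma=ck'<\operatorname{cs}(K/2)$. So $4\gamma>2K$, and three consecutive $v_j$ cannot lie in $[0,2K]$. A trajectory through the foci visits them alternately, so it cannot have two consecutive chords in $X\ge0$. The caustic is therefore an ellipse, and the line misses the focal segment.

(b) A chord of the cap misses the focal segment, which is now vertical, so the caustic is an ellipse. By symmetry take $y>0$. Order the ellipse clockwise, and let $f$ be the increasing circle map defined by this caustic. Let $V=(a,0)$.

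If $y+at<0$, the first reflection $P_1$ comes after $V$, so $f(V)<f(P_1)\le(0,-1)$. By mirror symmetry $f^{-1}(V)>(0,1)$. Then $f^{-1}(P_1)$ is on the cap, a contradiction. ∎

### 2.2 The Billiard on the Stadium

Let $\mathcal A$ be the annulus with coordinates $(s,\vartheta)$, where $s$ is arclength and $0<\vartheta<\pi$. The billiard map $S$ is a homeomorphism of $\mathcal A$ preserving $\sin\vartheta\,ds\,d\vartheta$. Let $\mathcal V$ be the four segments of $\mathcal A$ over the junctions of the caps with the flat sides. We count junctions as points of the caps.

The vertical orbits fill two closed segments of $\mathcal A$. Every other trajectory alternates between passages and *flights* from one cap to the other. Each passage is described in the coordinates of its own cap. Its exit line, run backwards, is an entering line.

Unfold a flight from $P'$ to $P$ that has $i$ reflections on the flat sides. After mirror symmetries, its two end lines are $(y',t)$ and $(y,t)$ with $t\ge0$. The centers of the two caps differ by $(2h,2i)$. So, with $L$ the length of the flight,
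$$y+y'=2ht-2i,\qquad L=\langle P,\mathbf u\rangle+\langle P',\mathbf u\rangle+2\sigma,\qquad \sigma=h\cos\theta+i\sin\theta. \tag{7}$$

**Lemma 2.** *Every flight has $\sigma\ge\sigma_0:=h^2/\sqrt{1+h^2}$.*

*Proof.* If $ht\le1$, then $h\cos\theta\ge\sigma_0$. Otherwise (7) gives $i\ge\max(1,ht-1)\ge ht/2$. Hence $\sigma\ge h(1+\cos^2\theta)/(2\cos\theta)\ge h$. ∎

## 3 Main Tools

### 3.1 Splittings and cone-fields

A tangent vector to $\mathcal A$ is a pencil of rays, with width $J$ and angular spread $J'$. Free motion over a length $l$ adds $lJ'$ to $J$. Up to a common sign, a flat reflection changes nothing, and a reflection on a cap subtracts $2J/r$ from $J'$. In this section and the next, $C$ denotes constants depending only on the table.

**Definition.** A *splitting* assigns positive numbers $d^-,d^+$ to each reflection on a cap. They depend only on the passage, and do so continuously while its number of reflections is constant. We require:

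- (S1) $1/d^-+1/d^+=2/r$ and $d^\pm\le C\sqrt\lambda$.
- (S2) $d_j^++d_{j+1}^-=\ell$ on each chord of a passage. In passages with three or more reflections, $d^\pm$ are the distances to the tangencies with an elliptical caustic.
- (S3) On each flight, the gap $\Delta=L-d_j^+-d_{j+1}^-$ is at least a constant $\delta>0$.

We call *marks* the points at distance $d^-$ before and $d^+$ after each reflection on a cap. From one mark to the next, $(J,J')$ is multiplied, up to sign, by
$$\begin{pmatrix}1&\Delta\\0&1\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}m&0\\2/r&1/m\end{pmatrix},\quad m=\frac{d^+}{d^-}. \tag{8}$$
Let $Q_n$ be the value of $JJ'$ at the first mark of the $n$-th passage. Let $\omega_n=|J'|$ on the flight after that passage.

**Lemma 3.** *The product $JJ'$ does not decrease from mark to mark. If a nonzero pencil has $Q_n\ge0$, then $\omega_n>0$ and*
$$Q_{n+1}\ge\delta\omega_n^2,\qquad Q_{n+1}\ge(1+\delta/C)\,Q_n .$$
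*No nonzero pencil focuses at two reflections on the caps.*

*Proof.* The matrices (8) are nonnegative with determinant one, which gives monotonicity. If $JJ'\ge0$ at the mark before a reflection, then at the mark after it
$$|J|\le \tfrac12mr\,|J'|\le d^+|J'|. \tag{9}$$
So $\omega_n>0$, and at the last mark of the passage $Q_n\le JJ'\le C\omega_n^2$. The gap then adds $\Delta\omega_n^2$.

A pencil focusing at a reflection has $JJ'<0$ at the preceding mark and $JJ'>0$ at the following one. By monotonicity this happens at most once. ∎

**Lemma 4.** *Suppose $JJ'\ge0$ at all marks. Let $\zeta=(ds,d\vartheta)$ represent the pencil at a reflection of the $n$-th passage, or of the flight before it. Then $\|\zeta\|\le C\omega_n$.*

*Proof.* First we show that products of consecutive factors $m$ within a passage lie in $[1/C,C]$. For a bounded number of reflections this follows from (S1) and (2). If there are many reflections, $\lambda$ is small and the caustic is close to the ellipse. The Hamiltonian field of $\lambda$ is an invariant pencil with $J=0$ at the marks. Its $|J'|$ is proportional to the distance from the ray to the center. The product is thus a ratio of two such distances, and is bounded.

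By (2), a passage has at least $1/(C\sqrt\lambda)$ reflections, each with $2/r\ge1/(C\sqrt\lambda)$. Let $J_0$ be the width at its first mark. Then (8) gives
$$|J'|\le C\omega_n\ \text{ throughout the passage},\qquad |J_0|\le C\lambda\,\omega_n .$$

At any reflection, $\|\zeta\|\le C(|J'|+|J|/\sin\vartheta)$. On a cap, (9) and (S1) give $|J|\le d^+|J'|\le C|J'|\sin\vartheta$ for the outgoing $J'$, and we are done.

A flat reflection lies within distance $C\Delta$ of the first mark, and $|J_0|\ge\Delta|J'|$. So there $|J|+|J'|\le C|J_0|$. Since the flight meets a flat side, $1-|y|\le2h|t|$. Then (1) gives $\lambda\le C|\sin\theta|=C\sin\vartheta$. Hence $\|\zeta\|\le C|J_0|/\lambda\le C\omega_n$. ∎

### 3.2 From cone-fields to the Bernoulli property

Cut $\mathcal A$ along $\mathcal V$ into four rectangles. Then $S$ is a symplectic map with singularities $S^{\pm1}\mathcal V$, and it satisfies the Katok–Strelcyn conditions [11, Part V].

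Two transversal line fields define a quadratic form $Q$, with cone $\{Q\ge0\}$. The form is *monotone* if it does not decrease between visits of an orbit to its domain. We use the following result.

**THEOREM** (Del Magno–Markarian [7]). *Let $S^{-N}$ be smooth on an open set $U$. Let $Q$ be a continuous monotone form on $U\cup S^{-N}U$, with $Q\circ DS^N\ge10\,Q$ on the cones over $S^{-N}U$. Assume the following conditions and their counterparts for reversed time.*

- *(L1) The singular set of each $S^{-j}$ is a finite union of compact $C^2$ arcs meeting only at endpoints.*
- *(L2) In $S^{-N}U$, the tangents to these arcs lie in the cones. (For reversed time: in $U$, they lie in the complementary cones.)*
- *(L3) For almost every $z\in S\mathcal V$ and every $M$, there are $n$, a neighbourhood $U'$ of $z$ where $S^n$ is smooth, and a continuous monotone form $Q'$ on $U'\cup S^nU'$, with $Q'(DS^n\zeta)\ge M\|\zeta\|^2$ on its cones over $U'$. Along orbits from one domain to the other, the cones of $Q$ and $Q'$ are carried into each other.*
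- *(L4) Along the unstable manifolds of almost all points of $U$, the derivatives of the maps $S^{-j}$, $j>0$, are uniformly bounded.*

*Then each point of $U$ has a neighbourhood contained, mod 0, in one Bernoulli component of $S$.*

**Proposition 5.** *If a splitting exists, then $S$ has a positive Lyapunov exponent almost everywhere and is Bernoulli.*

*Proof.* For $z\in\mathcal A$, let $Q$ be the form $JJ'$ at the first mark of the first passage beginning strictly after $z$. It is continuous at $z$ if the orbit avoids $\mathcal V$ from $z$ to the end of that passage. By Lemma 3 it is monotone and its cones are eventually strictly invariant. Wojtkowski's theorem [20] gives the positive exponent.

The rays from a junction that reach a junction in $j$ steps form a semialgebraic set. By Lemma 3 this set contains no arc, so it is finite. Thus only countably many orbits meet $\mathcal V$ twice.

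Take a nonvertical orbit meeting $\mathcal V$ at most once. Let $U$ be a small neighbourhood of a far forward point of it. We can choose $N$ so that $S^{-N}$ is smooth on $\overline U$, the last $N$ reflections contain at least four complete passages, and $Q$ grows by a factor $10$ over them. We also take the next four passages of all points of $\overline U$ to avoid $\mathcal V$.

(L1) The singular curves are semialgebraic in Cartesian coordinates, so they have finitely many pieces and isolated intersections. Inside $\mathcal A$, each branch of $S$ extends analytically across the junctions. Near $\vartheta=0,\pi$, parametrize the rays from a junction by their first reflection point, which lies on a cap. This gives a regular analytic arc up to the boundary, and so do its images under the billiard map of the ellipse.

(L2) The tangent to a singular arc is a pencil focusing at a junction. It has $JJ'>0$ at all later marks and $JJ'<0$ at all earlier ones.

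(L3) All but countably many $z\in S\mathcal V$ have forward orbits avoiding $\mathcal V$. Take $Q'=Q$ and apply Lemma 3.

For $z\in S^{-1}\mathcal V$, use $Q$ on $S^{-n}U'$. On $U'$ use $JJ'$ at the last mark of the last passage completed before $z$, and apply Lemma 3 with time reversed. If $U'$ is small, an orbit from any of the other domains makes a complete passage before reaching $U'$. All the required inclusions therefore follow from the monotonicity of $JJ'$.

(L4) An unstable manifold through $U$ does not cross the singularities of $S^{-N}$. So all its points have made complete passages in their last $N$ reflections. This is impossible near $\vartheta=0,\pi$. These manifolds therefore lie in a compact subset of $\mathcal A$, where $DS^{-j}$ is bounded for $j\le N$.

Their tangent vectors $\zeta$, and the preimages of these, lie in the cones [7]. For $j>N$, Lemmas 3 and 4 bound $\|DS^{-j}\zeta\|^2$ by a constant times $JJ'$ at a mark within the last $N$ reflections. That value is at most a constant times $\|\zeta\|^2$. Stable manifolds are treated in the same way.

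So the theorem applies. Since $S$ is a homeomorphism permuting the Bernoulli components, its conclusion holds along the whole orbit. The points left out form two segments and a countable set. Their complement in $\mathcal A$ is connected, so one Bernoulli component has full measure. ∎

### 3.3 The twist near a parabolic point

A fixed point of an analytic area preserving map $\Phi$ is *elliptic* if its trace lies in $(-2,2)$. Suppose that, in addition, the trace is not $0$ or $-1$ and the first Birkhoff coefficient $\tau$ is nonzero. By Moser's twist theorem [15], the point is then stable and surrounded by invariant curves filling a set of positive measure. We call this an *elliptic island*.

Suitably normalized, $\tau$ is a rational function of the 3-jet of $\Phi$, with poles only at the traces $\pm2$ and $-1$.

Let $\Phi$ depend analytically on $h$, and have for $h=h_0$ a fixed point with trace $2$ and $D\Phi\ne I$. Choose a coordinate $q$ with $dq\circ D\Phi\ne dq$ there. Then $q$ and $p=q\circ\Phi-q$ are local coordinates, in which
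$$\Phi(q,p)=\big(q+p,\ p-f(q)+p\,g(q,p)\big). \tag{10}$$
The functions $f$ and $g$ also depend on $h$. The fixed points are the zeros of $f$.

**Lemma 6.** *Let elliptic fixed points tend to this parabolic point. Suppose that, for some numbers $\rho\to0$, the derivatives of $f$ at these points satisfy*
$$\rho f''/f'\to A,\qquad \rho^2f'''/f'\to B,\qquad 3B\ne5A^2.$$
*Then eventually $\tau\ne0$.*

*Proof.* Preservation of an area form gives $g(q,0)=-f'(q)+f(q)g_1(q)$, with $g_1$ analytic. So the trace at a fixed point $q_*$ is $2-\omega^2$, where $\omega^2=f'(q_*)\to0$.

Put $q=q_*+\rho x_1$ and $p=\rho\omega x_2$. In these variables the 2-jet of $g$ is $o(\omega)$. Hence the 3-jet of $(\Phi-\mathrm{id})/\omega$ tends to the vector field
$$\big(x_2,\ -x_1-\tfrac12Ax_1^2-\tfrac16Bx_1^3\big).$$
The divisors in the reduction of $\Phi$ to normal form, divided by $\omega$, tend to the nonzero divisors of this field. So in these variables $\tau/\omega$ tends to the first frequency correction of the anharmonic oscillator. That correction is a nonzero multiple of $3B-5A^2$. ∎

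## 4 Construction of a cone-field for $a<\sqrt2$

**Proposition 7.** *If $0<a<\sqrt2$ and $h>h_*(a)$, a splitting exists.*

*Proof.* We use three rules.

- For a passage with one reflection, take $d^\pm=r$.
- If $a>1$ and there are two reflections, split their chord at its midpoint, and determine the two outer distances by (S1).
- In all other cases, take the distances to the tangencies with the caustic, which is an ellipse by Lemma 1.

Rays tangent to the caustic are reflected to tangent rays, so the third rule satisfies (S1) and (S2).

The rules respect time reversal. By (7), it suffices to bound $\sigma-e$ below, where $e=d^--\langle P,\mathbf u\rangle$ at the first reflection of a passage. By Lemma 2,
$$e\le\kappa\cos\theta\ \text{ with }\ 0\le\kappa<h\quad\Longrightarrow\quad\sigma-e\ge(1-\kappa/h)\,\sigma_0. \tag{11}$$

*Case $a\le1$.* We show that $e\le h_*\cos\theta$. For the caustic rule this follows from (3) and Lemma 1(b). For a single reflection, (3) reduces it to
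$$-at\cos^3\psi\le1-\sin^3\psi.$$
This is clear if $t\cos\psi\ge0$. Otherwise we may assume $\cos\psi>0>t$. Then $y=\cos\psi+a|t|\sin\psi\le1$ gives $a|t|\le1$. (Here $\psi\neq0$, because a ray arriving at $(0,1)$ has $t>0$.) So the left side is at most $\cos^2\psi\le1-\sin^3\psi$.

*Case $a>1$.* For the caustic rule, (3) and Lemma 1(a) give $e\le c\cos\theta$. Since $h^2>\sigma_0>2c^2$, (11) applies.

For the other two rules, (2) gives $r\le a\sqrt\lambda$ and $\ell\ge2\sqrt\lambda/a$. Thus $2/r-2/\ell\ge(2-a^2)/(a\sqrt\lambda)$. Under both rules,
$$0<d^-\le\frac{a\sqrt\lambda}{2-a^2}.$$
By (1), $\langle P,\mathbf u\rangle\ge\sqrt\lambda/a$ and $\lambda\le a^2$. Therefore $e\le2c^2/(2-a^2)<\sigma_0$. ∎

## 5 Construction of elliptic orbits for $a>\sqrt2$

### 5.1 Symmetric and resonant orbits

Fix integers $n\ge2$ and $i\ge0$, and put
$$\varepsilon(k)=n\gamma-K,\qquad v'=2\varepsilon-v.$$
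By (4), if $|v|<\gamma$ and $|v'|<\gamma$, the line $(k,v)$ begins a passage with exactly $n$ reflections. The symmetry $v_j\mapsto2K-v_j$ shows that its reversed exit line is $(k,v')$, up to a mirror image.

By (7), and up to the symmetries of the table, the next entering line is the image of $(k,v)$ under
$$\Phi=\Psi\circ G,\qquad G(k,v)=(k,\,v-2\varepsilon(k)),\qquad\Psi(y,t)=(y+2ht-2i,\ t). \tag{12}$$
For any real $h$, this formula defines an analytic map wherever $|v|,|v'|<K$. It is algebraic in $(y,t,h)$ and preserves $dy\wedge d\sin\theta$.

The map has two families of fixed points:

- *symmetric* points, with $v=\varepsilon(k)$ and $h=(i+y)/t$, parametrized by $k$;
- *resonant* points, with $\varepsilon(k)=0$ and $h=i/t$, parametrized by $v$.

If $h>0$ and $|v|<\gamma$, they are periodic orbits of the stadium that avoid the junctions. The symmetric points with $n=2$ are the pantographic orbits of [4, 16].

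Write $k=\sin\alpha$, and let a dot denote $d/d\alpha$ along the symmetric family. On this family put
$$\varphi=\operatorname{am}\varepsilon,\qquad w=\sqrt{b^2+y^2}=ckt,\qquad\beta=k\dot\varphi/c .$$
Then $\sin\varphi=y/w$ and $\cos\varphi=b/w$. The range $0\le\varepsilon\le\gamma$ corresponds to $0\le y\le1$.

**Lemma 8.** *For $0\le\varepsilon\le\gamma$ we have $\dot y>0$ and*
$$kk'\,\frac{\dot t}{t}=\beta y-1,\qquad 0<\beta\le\frac{(n-1)k^2}{w\sqrt\lambda}. \tag{13}$$
*If $n=2$, then $\beta=k^2/(\lambda w)$.*

*Proof.* Let $E(u)=\int_0^u\operatorname{dn}^2$. For a function $u(\alpha)$, the derivative of the elliptic integral of the first kind with respect to the modulus gives
$$kk'\dot u=E(u)-k'^2u-k^2\operatorname{sn}u\operatorname{cd}u+\frac{kk'}{\operatorname{dn}u}\,\frac{d}{d\alpha}\operatorname{am}u .$$
For $u=K$ the last two terms vanish. For $u=\gamma$ we have $\operatorname{am}\gamma=\operatorname{arccot}b$, and they cancel. Applying the formula to $\varepsilon=n\gamma-K$, we get $kk'\dot\varphi=Z\operatorname{dn}\varepsilon$, where
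$$Z=nE(\gamma)-E(K)-E(\varepsilon)+k^2\operatorname{sn}\varepsilon\operatorname{cd}\varepsilon. \tag{14}$$
The addition formula $E(u)+E(u')-E(u+u')=k^2\operatorname{sn}u\operatorname{sn}u'\operatorname{sn}(u+u')$ turns this into
$$Z=nE(\gamma)-E(n\gamma)=k^2\operatorname{sn}\gamma\sum_{j=1}^{n-1}\operatorname{sn}(j\gamma)\operatorname{sn}((j+1)\gamma).$$
Each term of the sum is positive and at most $\operatorname{cd}\varepsilon$. Indeed $\operatorname{sn}(n\gamma)=\operatorname{cd}\varepsilon$, and $j\gamma\le K-\varepsilon$ for $j\le n-2$. Since $\beta=Z\operatorname{dn}\varepsilon/b$, the claims about $\beta$ follow.

Differentiating $t=\cot\alpha/\cos\varphi$ gives the formula for $\dot t$. Differentiating $y=b\tan\varphi$ shows that $\dot y$ has the sign of $Z-k^2\operatorname{sn}\varepsilon\operatorname{cd}\varepsilon$. This is positive by (14), because $E$ is strictly concave on $[0,K]$ and $\gamma$ is the mean of the $n$ numbers $K,\varepsilon,0,\dots,0$. ∎

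**Lemma 9.** *(a) A symmetric point with $0<\varepsilon<\gamma$ is elliptic if $\dot t<0$ and $0<h<\xi$, where $\xi=ck/\sin\varphi$. The inequality $h<\xi$ is equivalent to $iy<b^2$.*

*(b) At a resonant point, with $\beta$ evaluated at $\varepsilon=0$,*
$$\operatorname{tr}D\Phi=2-4\beta\,i\,\frac{\operatorname{sn}^2v}{\operatorname{dn}v}.$$

*Proof.* Work in the coordinates $(y,t)$, and let $t'$ be the second component of $G$. Then $\operatorname{tr}D\Phi=\operatorname{tr}DG+2h\,\partial t'/\partial y$.

(a) By (5), $\partial_v$ is parallel to $(\xi,1)$, and $DG(\xi,1)=(\xi,-1)$. Along the family $G(y,t)=(-y,t)$, so $DG(\dot y,\dot t)=(-\dot y,\dot t)$. These relations determine $DG$ and give
$$\operatorname{tr}D\Phi=-2+4\,\frac{(\xi-h)\,|\dot t|}{\xi|\dot t|+\dot y}\in(-2,2).$$
The last claim follows from $\xi t-y=b^2/y$ and $ht-y=i$.

(b) Here $\operatorname{tr}DG=2$ and $\partial t'/\partial y=-2\dot\varepsilon\,(\partial_vt)(\partial\alpha/\partial y)$. We have $\dot\varepsilon=c\beta/k$. From (5),
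$$\partial_vt=t\operatorname{sc}v\operatorname{dn}v,\qquad\frac{\partial\alpha}{\partial y}\Big|_t=\frac{k\operatorname{sn}v\operatorname{cn}v}{c\operatorname{dn}^2v}.$$
Substituting and using $ht=i$ gives the formula. ∎

**Proposition 10.** *Let $a>\sqrt2$ and $h>0$. If $a\le2$, assume that $h$ is not an integer multiple of $\sqrt{c^4-1}$. Then the stadium has an elliptic periodic orbit in one of these families:*

- *(I) a symmetric or resonant family with $i\ge1$ that starts at a zero $k_n$ of $\varepsilon$;*
- *(II) the symmetric family with $n=2$, $i=0$;*
- *(III) a symmetric family with $n=3$, used only when $a\le2$ and $h\ge c$.*

*For $h$ in a bounded interval, finitely many families suffice.*

The proof separates three regions of the parameter plane and is given in the Appendix.

### 5.2 The twist along the families

**Proposition 11.** *In each family of Proposition 10, all but finitely many elliptic points have an elliptic island.*

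*Proof.* Along a family, the trace and $\tau$ are algebraic functions of $k$, or of $\operatorname{sn}v$. It suffices to show that the trace is not constant and that $\tau\not\equiv0$. For this we find a parabolic point to which Lemma 6 applies. It may lie anywhere on the analytic continuation of the family.

*Families (I).* Let $t_n=k_n'/k_n$ and $h_0=i/t_n$. Since $\dot\varepsilon>0$ at $k_n$, the pair $(\varepsilon,v)$ gives coordinates near $(k_n,0)$. Give $v$ weight 1, and give $\varepsilon$ and $h-h_0$ weight 2. Take $q=y$ in (10). By (5) and (12),
$$p=2t_n(h-h_0)+iv^2-C_1\varepsilon+(\text{weight}\ge3),\qquad C_1>0.$$
Also $t'-t$ equals $\varepsilon(\varepsilon-v)$ times a nonvanishing analytic function. On $p=0$, the function $f$ is a nonvanishing multiple of $t'-t$. Hence
$$f=C_2\,v\,\big(2t_n(h-h_0)+iv^2\big)+(\text{weight}\ge4),\qquad C_2\ne0,$$
and $q$ is proportional to $v$ to leading weight.

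On the symmetric family $v=O(h-h_0)$, and $\rho=\sqrt{h-h_0}$ gives $A=0$, $B\ne0$. On the resonant family, $\rho=q$ gives $A=B=3$. Lemma 6 applies in both cases.

*Families (II) and (III).* Along a symmetric family,
$$h(k)=k\Big(\frac{i\operatorname{cn}\varepsilon}{k'}+c\operatorname{sn}\varepsilon\Big).$$
We claim that this function has a local extremum with $0<|\varepsilon|<K$.

In (II), $\varepsilon<0$ on $(0,k_2)$ by (15) below. There $h(k)$ is negative and tends to $0$ at both ends.

In (III), (6) gives $\operatorname{cs}(K/3)\ge\sqrt{3k'}>ck'$, so $\varepsilon>0$ for all $k$. The point we use has $k\le0.3$, and $\varepsilon<K$ up to it (see the Appendix). As $k\to1$, $\varepsilon-K\to\infty$, so there is a first $k^*$ with $\varepsilon=K$. On $(0,k^*)$ the function $h(k)$ goes from $0$ to $ck^*<c$, and in between it takes a value at least $c$. This proves the claim.

At such an extremum the trace is $2$. Near it, $t'-t$ is a nonvanishing multiple of $v-\varepsilon$, and the other component of $\Phi-\mathrm{id}$ has nonzero derivative in $h$. So the fixed point equations have rank two in $(k,v,h)$.

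It follows that $D\Phi\ne I$ and that $f$ is a nonvanishing multiple of $h-h(q)$. With $q=0$ at the extremum, $h(q)-h_0$ vanishes to some even order $j+1$. Thus $f'$ changes sign along the family, and the points on one side are elliptic. Taking $\rho=q$ gives $A=j$ and $B=j(j-1)$, so $3B\ne5A^2$. ∎

## 6 Main Results

**Theorem 1.** *If $0<a<\sqrt2$ and $h>h_*(a)$, the billiard map of the elliptical stadium has non-vanishing Lyapunov exponents almost everywhere and is Bernoulli. In particular it is ergodic and has the K-property. If $a<1$ and $0<h<h_*(a)$, it is not ergodic.*

*Proof.* The first part follows from Propositions 5 and 7.

For the second part we show that the horizontal 2-periodic orbit is stable; its Birkhoff coefficient is also covered by the general formula of [17]. The length of its chord is $L=2h+2a<2/a$. In terms of the heights $Y,Y'$ of two successive reflections, the chord length is $L+\mathcal L_2+\mathcal L_4+\cdots$, with
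$$\mathcal L_2=\frac{(Y-Y')^2}{2L}-\frac a2(Y^2+Y'^2),$$
$$\mathcal L_4=-\frac a8(Y^4+Y'^4)+\frac{a(Y-Y')^2(Y^2+Y'^2)}{4L^2}-\frac{(Y-Y')^4}{8L^3}.$$
The linear part is a rotation by an angle $\omega$ with $\cos\omega=1-aL$.

The map is odd, so the only relevant resonance is $\omega=\pi/2$. Away from it, $\tau$ is a nonzero multiple of the mean of $\mathcal L_4$ over $Y=\cos x$, $Y'=\cos(x+\omega)$. This mean is
$$-\frac a{32}\Big(3+\frac{2a}{L}-4a^2\Big)<-\frac{3a}{32}(1-a^2)<0,$$
and Moser's theorem applies.

Now let $\omega=\pi/2$. The fourth iterate is tangent to the identity. Up to sign, the leading nontrivial term of its generating function is the sum of $\mathcal L_4$ along the linear orbit. On $Y^2+Y'^2=1$ this sum is
$$-\frac a2\big[\,1-a^2-2(1-2a^2)Y^2Y'^2\,\big].$$
The bracket lies between $1-a^2$ and $1/2$, so this term is definite. A strict extremum of the generating function implies stability, by Simó's theorem [18].

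In both cases there are invariant open sets of small measure. ∎

Theorem 1 contains the theorem of [14]. If $0<c^2\le3-2\sqrt2$ and $h=2a^2c$, then $h<1$. So $\sigma_0>2\sqrt2\,c^2>2c^2/(1-c^2)$, which means $h_*(a)<2a^2c$.

**Theorem 2.** *For every $a>\sqrt2$ there is a set $\mathcal D_a\subset(0,\infty)$, finite in each bounded interval, such that for all $h>0$ outside $\mathcal D_a$ the elliptical stadium has a periodic orbit with an elliptic island. For these $h$ the billiard is not ergodic, and its Lyapunov exponents vanish on a set of positive measure.*

*Proof.* Combine Propositions 10 and 11. The set $\mathcal D_a$ consists of the finitely many exceptional values of each family used and, if $a\le2$, the multiples of $\sqrt{c^4-1}$. The invariant curves carry zero exponents and bound invariant sets of small positive measure. ∎

## 7 Final Remarks

1) The stadium $(a,h)=(2,2)$ is the example chosen in [16] of a gap between pantographic orbits. The resonant orbit with $n=2$, $i=1$ has there $k'=1/3$ and $\operatorname{sn}^2v=1/2$. Its trace is $2-4\sqrt{3/5}$, so it is elliptic.

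2) We have not shown that $\mathcal D_a$ can be taken empty, as Bunimovich's conjecture predicts. At low order resonances our orbits may be unstable, and other orbits would be needed.

3) For $a=\sqrt2$, pantographic orbits are elliptic on intervals $(0,h_i)$ with $h_i\to\infty$, and their traces are strictly monotone in $h$ [4, 16]. A Diophantine elliptic point is stable [10]. So this stadium is non-ergodic for almost every $h$. Together with Theorems 1 and 2, this shows that ergodicity holds for a set of lengths of positive measure if and only if $a<\sqrt2$.

4) We do not claim that $h_*(a)$ is optimal for $1<a<\sqrt2$. As $a\to1^+$ it is asymptotic to $\sqrt2\,c$. This lies between the bound $2a^2c$ of [14] and the lower bound $c$ of [4].

## Appendix

We prove Proposition 10. Recall that $c>1$.

For $n=2$ we always have $\varepsilon<\gamma$. The duplication formulas give, on the symmetric family,
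$$y=-c\operatorname{cs}2\gamma=\frac{1-c^2b^2}{2a\sqrt\lambda}. \tag{15}$$
So $\varepsilon$ has a single zero $k_2$, at which
$$k_2'=\frac1{c^2},\qquad t_2=\frac1{\sqrt{c^4-1}},\qquad\operatorname{cn}\gamma=\frac1a,\qquad\beta=\frac{c^2-1}{c}.$$
For $k>k_2$, (13) gives $\beta y<1$. Hence $\dot t<0$, and $h=(i+y)/t$ increases with $k$.

**Proposition 12.** *If $0<h<c$, family (II) contains an elliptic orbit.*

*Proof.* This case is known [16]. As $k$ goes from $k_2$ to $1$, $h=cky/w$ goes from $0$ to $c$. Lemma 9(a) applies with $i=0$. ∎

**Proposition 13.** *Let $\sqrt2<a\le2$ and $h\ge c$, and suppose that $\mu=ht_2$ is not an integer. Then a family (I) or (III) contains an elliptic orbit.*

*Proof.* Let $i<\mu<j=i+1$. At $k_2$ we have $\beta\le2/\sqrt3$ and $k^2\le8/9$. The resonant point with $n=2$ and index $j$ has $\operatorname{cn}v=\mu/j$. It is an orbit of the stadium when $\mu/j>1/a$.

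*Case $i\ge1$.* The symmetric family with index $i$ starts at $\mu=i$ and is elliptic until $b^2=iy$. At that point (15) gives $1/y=2a\sqrt\lambda+ic^2$, and $h^2=\xi^2=c^2k^2(1+i/y)$. Since $k>k_2$, the value of $\mu^2$ there exceeds
$$i^2+\frac{2ai+1}{c^2}\ \ge\ i^2+\frac{4i+1}{3}\ =\ j^2-\frac{2j}3 .$$
So it remains to treat $\mu^2\ge j^2-2j/3$. The resonant point then has $j\operatorname{sn}^2v\le2/3$ and $\operatorname{dn}^2v\ge\operatorname{cn}^2v\ge2/3>1/a^2$. Thus $\beta j\operatorname{sn}^2v/\operatorname{dn}v\le2\sqrt2/3<1$, and it is elliptic by Lemma 9(b).

*Case $i=0$, $\mu^2\ge0.41$.* Since $h\ge c$, we have $\mu^2\ge c^2/(c^4-1)>1/a^2$. Also $\operatorname{sn}^2v\le0.59$, so
$$\beta^2\operatorname{sn}^4v<0.465<0.475<\operatorname{dn}^2v.$$
The resonant point is again elliptic.

*Case $\mu^2<0.41$.* Here $c^2\le h^2<0.41(c^4-1)$ and $c^2\le3$. This forces $c>1.67$ and $h<1.05\,c$.

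Take $n=3$, so that $\varepsilon>0$ by (6). For $k\le0.3$ we have $b>1.59$ and $\operatorname{dn}\gamma>0.987$. Hence
$$\gamma\le\frac{\operatorname{arccot}b}{\operatorname{dn}\gamma}<0.57,\qquad\varepsilon\le3\gamma-\frac\pi2<0.14<\gamma .$$
On $0.2\le k\le0.3$ this gives $\xi>1.4\,c>h$. Also $\beta y\le2k^2<1$ by (13), so $\dot t<0$.

Over this interval $t$ falls from more than $4.8$ to less than $3.3$, while $y$ increases. So $ht-y$ takes a positive integer value, and Lemma 9(a) applies there. ∎

**Proposition 14.** *If $a>2$ and $h\ge c$, a symmetric family (I) contains an elliptic orbit.*

*Proof.* Put $B_n=\cot(\pi/2n)$ and choose $n\ge3$ with $B_n<c\le B_{n+1}$. Then $\varepsilon<0$ at $k=0$, while $\varepsilon-\gamma\to\infty$ as $k\to1$. Let $k_n$ be a zero of $\varepsilon$. By Lemma 8, $y$ increases from $0$ to $1$ on an interval beginning at $k_n$. We work on this interval. Put
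$$b_n=ck_n',\qquad t_n=k_n'/k_n,\qquad T=ct_n=b_n/k_n .$$

*Step 1: $b_n>1$ and $T^2>n-1$.* At $k_n$ we have $ck'=\operatorname{cs}(K/n)$. So (6) gives $k_n'\ge B_n^2/c^2$, and hence $b_n\ge B_n^2/B_{n+1}$.

For $n=3$, $B_3=\sqrt3$ and $B_4=1+\sqrt2$. Thus $b_3>1.24$, $k_3^2<0.74$ and $T^2>2$.

For $n\ge4$ we have $B_n\ge nB_4/4$, because $z\cot z$ decreases, and $B_{n+1}<2(n+1)/\pi$. Thus
$$T>b_n>\frac{0.57\,n^2}{n+1}>\sqrt{n-1}.$$

*Step 2: if $c(t_n-t)\le1-y$, then $\dot t<0$.* Put $\eta=T-1>0$. The hypothesis reads $w/k=ct\ge\eta+y$. Since $\lambda=w^2+1-y^2$,
$$\lambda/k^2\ge(\eta+y)^2+1-y^2\ge(1+\eta y)^2 .$$
Moreover $(\eta+y)(1+\eta y)-yT^2=\eta(1-y)^2\ge0$. So (13) gives $\beta y\le(n-1)/T^2<1$.

*Step 3: $y+\xi(t_n-t)>1$ for $k>k_n$.* The left side equals $(kT-b\cos\varphi)/\sin\varphi$. So we must show that
$$H:=\frac{b\cos\varphi+\sin\varphi}{k}<T .$$
Equality holds at $k_n$, and differentiation gives
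$$\dot H\le\frac{c\cos\varphi}{k^2}\,\big(\beta(1-y)-1\big).$$
It is therefore enough to prove that $\beta(1-y)<1$ wherever $H\ge T$.

At such a point put $x=kT\ge b_n>1$. Then
$$x\le b\cos\varphi+\sin\varphi=w+\frac{y(1-y)}{w}\le\sqrt\lambda ,$$
the last step by the Cauchy–Schwarz inequality. From $x>1$ we get $(w-y)(w-1+y)>0$, so $w>1-y$. Hence $x-w\le y\le xy$, that is, $w\ge x(1-y)$. Now (13) yields
$$\beta(1-y)\le\frac{(n-1)k^2}{x^2}=\frac{n-1}{T^2}<1 .$$

*Step 4: choice of $i$.* Consider $F=y+h(t_n-t)$, which vanishes at $k_n$. Since $h\ge c$, Step 2 shows that $t$ keeps decreasing as long as $F\le1$. So $F$ increases to $1$ before $y$ does.

On this stretch, Step 3 gives
$$h(t_n-t)\le1-y<\xi(t_n-t),$$
so $h<\xi$. Meanwhile $ht-y=ht_n-F$ runs over $[ht_n-1,\,ht_n)$. As $ht_n\ge T>1$, this interval contains an integer $i\ge1$. The corresponding symmetric point is elliptic by Lemma 9(a). ∎

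For fixed $a$, each of the three propositions uses at most two values of $n$, and indices bounded by a constant times $1+h$. This completes the proof of Proposition 10.
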